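\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\PU}{\mathbb{PU}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgrad}{\operatorname{sgrad}}
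\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Asymptotic representations of Hamiltonian diffeomorphisms: irrational periods and the range of Schatten exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles and Polterovich proved that, under a parity condition, finitely presented groups of Hamiltonian diffeomorphisms of a closed integral K\"ahler manifold of dimension $2n$ are projectively approximated in the Schatten $p$-norm for $p>n$. We remove the K\"ahler assumption and allow irrational periods. The range $p>n$ persists whenever the group of periods has rank at most two. We then show that for this class of manifolds the range is optimal up to an absolute constant factor: some of their Hamiltonian groups contain finitely generated subgroups which are not approximated for any $p\le n/C_0$.
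\end{abstract}

\section{Introduction and main results}

Quantization replaces Hamiltonian diffeomorphisms of a closed phase space by unitary matrices, and it respects composition up to a small error. Charles and Polterovich \cite{CP} measured this error in Schatten norms and deduced an approximation property of groups of Hamiltonian diffeomorphisms. Their theorem restricts both the manifold and the Schatten exponent. In this paper we weaken the first restriction (Theorem \ref{thm-pos}). We also prove that, in the resulting generality, the second one is forced by the groups themselves: no construction, whether or not it comes from quantization, can reach exponents below a fixed fraction of the dimension (Theorem \ref{thm-neg}). We begin with the definitions.

\subsection{Approximation in Schatten norms}

For an operator $A$ on a finite-dimensional Hilbert space $\Hilb$, let $\|A\|_p$ be the $\ell^p$-norm of its singular values. Thus $\|A\|_\infty$ is the operator norm, $\|A\|_p$ is non-increasing in $p$, and
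\begin{equation}\label{eq-sch}
\|A\|_\infty\le \|A\|_p\le (\dim\Hilb)^{1/p}\|A\|_\infty .
\end{equation}
The projective unitary group $\PU(\Hilb)$ carries the bi-invariant metric
$\delta_p(A,B)=\min_{|\zeta|=1}\|A-\zeta B\|_p$.

\begin{defin}[\cite{CP}]
An \emph{asymptotic projective representation} of a group $\Lambda$ in the $p$-norm is a sequence of maps $\rho_k:\Lambda\to\PU(\Hilb_k)$ such that
$$\delta_p(\rho_k(g)\rho_k(h),\rho_k(gh))\to0\qquad\text{for all } g,h\in\Lambda .$$
The group is \emph{$p$-norm projectively approximated} if it has such a representation with $\liminf\delta_p(\rho_k(g),\Id)>0$ for every $g\ne1$.
\end{defin}

This property passes to subgroups.

\subsection{Hamiltonian diffeomorphisms and periods}

Let $(M^{2n},\om)$ be a closed connected symplectic manifold. We define $\sgrad f$ by $i_{\sgrad f}\om=-df$, and write $\Ham(M,\om)$ for the group of time-one maps of time-dependent Hamiltonian vector fields. We regard $[\om]$ and $c_1=c_1(TM)$ as functions on $H_2(M,\Z)$. Denote by $r\geq 1$ the rank of the group of periods $[\om](H_2(M,\Z))\subset\R$. So $r=1$ means that $\om$ is integral up to scaling.

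We say that $c_1$ is \emph{even} if all its values are even. Following \cite{CP}, we say that $(M,\om)$ satisfies \emph{condition} (C) if the values of $c_1$ on $\ker[\om]$ are even.

The main theorem of \cite{CP} concerns K\"ahler manifolds which satisfy (C) and have $[\om]/2\pi$ integral. It states that every finitely presented subgroup of $\Ham(M,\om)$ is then $p$-norm projectively approximated for all $p>n$.

\subsection{Asymptotic representations without integrality}

\begin{thm}\label{thm-pos}
Let $(M^{2n},\om)$ be a closed connected symplectic manifold. The group $\Ham(M,\om)$ is $p$-norm projectively approximated
\begin{itemize}
\item[(i)] for every $p>n$, if $r\le2$ and condition {\rm (C)} holds;
\item[(ii)] for every $p>n(r-1)$, if $r\ge3$ and $c_1$ is even.
\end{itemize}
\end{thm}

We prove this in Section \ref{sec-pos}. The case $r=1$ confirms the expectation, expressed in \cite{CP}, that the K\"ahler assumption is unnecessary.

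\begin{exam}
If $b_2(M)=2$ and $[\om]$ is not proportional to an integral class, then $\ker[\om]$ is torsion and (C) holds automatically. For instance, (i) applies to $\C P^a\times\C P^b$ with any irrational ratio of areas. Together, (i) and (ii) give a finite exponent for every symplectic form on every closed spin manifold.
\end{exam}

\subsection{Constraints on the exponent}

In both \cite{CP} and Theorem \ref{thm-pos}(i), the bound $p>n$ arises because an error of size $\hbar$ is spread over about $\hbar^{-n}$ dimensions. One could hope that another construction gives every $p\ge1$. Our main result rules this out.

\begin{thm}\label{thm-neg}
There is an absolute constant $C_0$ with the following property. For every $n\ge C_0$ there exist a closed K\"ahler manifold $(M^{2n},\om)$, with $r=2$ and even $c_1$, and a finitely generated subgroup $\Lambda\subset\Ham(M,\om)$ which is not $p$-norm projectively approximated for any $1\le p\le n/C_0$.
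\end{thm}

The manifold is the product of $\C P^{25}$ and a torus with a constant symplectic form. The proof occupies Sections \ref{sec-rel} and \ref{sec-neg}. By Theorem \ref{thm-pos}, the same group $\Lambda$ is approximated for all $p>n$.

Let $p_n$ be the infimum of the numbers $p_0\ge1$ such that, for every closed connected $(M^{2n},\om)$ with $r\le2$ satisfying (C), all finitely generated subgroups of $\Ham(M,\om)$ are $p$-norm projectively approximated for all $p>p_0$. The two theorems determine its order of growth.

\begin{cor}
For every $n$ we have $n/C_0\le p_n\le n$.
\end{cor}

\begin{rem}
It is asked in \cite{CP} whether finitely presented groups which are not $p$-norm projectively approximated can act on closed manifolds preserving volume. For finitely generated groups, Theorem \ref{thm-neg} provides faithful, and even Hamiltonian, actions for every finite $p$. We do not know whether $\Lambda$ can be taken finitely presented.
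\end{rem}

Our results do not give the exact threshold, and we have not removed condition (C). The proof of Theorem \ref{thm-neg} also needs an irrational period, so the following is left open.

\begin{question}
Is $p_n=n$? Does approximation fail for small $p$ on some integral symplectic manifold?
\end{question}

\subsection{Where does the obstruction come from?}

The group $\Lambda$ contains a rotation $c$ of $\C P^{25}$ by an irrational angle $2\pi\theta$, and two non-commuting diffeomorphisms $x,y$. We arrange two infinite families of identities. Both follow from finitely many relations, in a number of steps bounded by a polynomial whose degree does not depend on $n$.

The first family says that $c^bxc^{-b}$ commutes with $y$ whenever $b\theta$ lies in a certain arc. In a matrix model, it prevents the frequencies of $b\mapsto c^bxc^{-b}$ from all being close to fractions with small denominators. The second family says that $c$ acts on the conjugates of $x$ as the center of a Heisenberg group with $m\approx n/2$ pairs of generators. A frequency far from the fractions with denominator at most $Q$ then forces the matrix algebra to have dimension at least of order $Q^m$. So a model with relative error $\eta$ has dimension at least $\eta^{-m/\mathrm{const}}$. On the other hand, the simplicity of $\Ham(M,\om)$ allows us to cut any $p$-norm model down to dimension $\bigo(\eta^{-2p})$.

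\subsection{Bibliographical remarks}

Groups which are not approximated in a Schatten norm were first found in \cite{DGLT} for $p=2$, in \cite{LO} for $1<p<\infty$, and in \cite{BDL} for $p=1$. These proofs rest on stability of central extensions of lattices. For recent examples of another kind see the appendix of \cite{FSS}. Our argument uses neither stability nor property (T). Bounding the dimension of a model in terms of its error is the idea behind the hyperlinear profile of Slofstra and Vidick \cite{SV}.

The gluing of local quantizations in Section \ref{sec-pos} goes back to Karasev and Maslov \cite{KM} and Fedosov \cite{F}. We organize it by means of $\Mp^c$-structures \cite{RR}. Diophantine approximation was used to quantize irrational classes by Hawkins and Haynes \cite{HH}.

In Section \ref{sec-rel}, the tori are of the kind considered by Zehnder \cite{Ze}. Irrational periods are also the source of the non-recurrence found by Bro\'ci\'c and Shelukhin \cite{BrSh}. Lemma \ref{lem-red} is the column reduction of Amy, Glaudell and Ross \cite{AGR}, and Lemma \ref{lem-swap} adapts the rotation trick of $K$-theory. Section \ref{sec-neg} borrows the commutator estimate from the proof of Jordan's theorem, and the division into major and minor arcs from the circle method.

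\section{Constructing asymptotic representations}\label{sec-pos}

In this section we deduce Theorem \ref{thm-pos} from the following statement.

\begin{prop}\label{prop-quant}
Suppose we are given numbers $0<\hbar_k\le\eps_k\to0$ and classes $\beta_k\in c_1+2H^2(M,\Z)$ with
$$\pi\beta_k-\hbar_k^{-1}[\om]=\bigo(\eps_k)\quad\text{in }H^2(M,\R).$$
Then there are Hilbert spaces $\Hilb_k$ of dimension $\bigo(\hbar_k^{-n})$ and maps $\nu_k:\Ham(M,\om)\to\PU(\Hilb_k)$ such that, for all $\phi,\psi$,
$$\delta_\infty(\nu_k(\phi)\nu_k(\psi),\nu_k(\phi\psi))=\bigo(\eps_k),$$
and $\liminf\delta_\infty(\nu_k(\phi),\Id)>0$ if $\phi\ne\Id$.
\end{prop}

We drop the index $k$. Symplectomorphisms, symbols and partitions of unity never depend on $k$. Operator remainders in this section are in the operator norm.

\subsection{Admissible lifts}

The group $\Mp^c=(\Mp(2n,\R)\times U(1))/\pm1$ is a double cover of $\Sp(2n,\R)\times U(1)$, where the map to $U(1)$ is $[g,\zeta]\mapsto\zeta^2$. Choose a Hermitian line bundle $E$ with Chern class $\beta$, and a unitary connection on it with curvature
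$$-2i(\hbar^{-1}\om+\om_1),\qquad \|\om_1\|_{C^0}=\bigo(\eps).$$
Take the fiber product of the symplectic frame bundle of $M$ with the unit circle bundle of $E$. Since $\beta\equiv c_1$ mod $2$, it lifts to a principal $\Mp^c$-bundle $P$, see \cite{RR}. On the standard space $(\R^{2n},d\lambda)$, where $\lambda=\xi\,dx$, we use the trivial bundles $P$ and $E$, with the connection $d-2i\hbar^{-1}\lambda$.

Let $\psi$ be a symplectomorphism between open subsets of $M$ or $\R^{2n}$. A \emph{lift} $\hat\psi$ is an isomorphism of the $\Mp^c$-bundles which induces $D\psi$ on frames. It also induces a unitary map of the line bundles. Call a sequence of lifts, indexed by $k$, \emph{admissible} if this map preserves the connections up to a $1$-form which is locally uniformly $\bigo(\eps)$. Admissible lifts are closed under composition and inversion. Two lifts of the same map differ by a $U(1)$-valued function $\zeta$, which acts on $E$ by $\zeta^2$. If both are admissible, then
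\begin{equation}\label{eq-zeta}
d\zeta=\bigo(\eps).
\end{equation}

A Darboux chart onto a ball has an admissible lift. Indeed, the two curvatures differ by $\bigo(\eps)$, so by the Poincar\'e lemma the connections differ by $\bigo(\eps)$ in a suitable gauge. The resulting isomorphism lifts to the double covers, since the ball is simply connected.

Every $\phi\in\Ham(M,\om)$ has an admissible lift as well. If $f_t$ generates $\phi$, lift its flow to $E$ by parallel transport multiplied by $\exp(-2i\hbar^{-1}\int f_t\,dt)$, the integral being taken along the trajectory. This is the prequantum lift. By Cartan's formula, it changes the connection at a rate given, up to a constant factor, by $i_{\sgrad f_t}\om_1=\bigo(\eps)$. Now lift to $P$ by continuity in $t$.

\subsection{Local quantization}

Let $\Op$ be the $\hbar$-Weyl quantization on $L^2(\R^n)$. For a real $F\in C_c^\infty((0,1)\times\R^{2n})$, let $\phi_F^t$ be its flow and $\phi_F=\phi_F^1$. Let $U_F$ be the time-one propagator of $i\hbar\dot U=\Op(F_t)U$. The prequantum lift $\hat\phi_F$ acts over a point $z$ by the element $[g_F(z),e^{iA_F(z)/\hbar}]$ of $\Mp^c$. Here $g_F(z)$ is the endpoint of the lift of the path $D\phi_F^t(z)$ to $\Mp(2n,\R)$, and
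$$A_F(z)=\int_0^1\bigl(\lambda(\sgrad F_t)-F_t\bigr)(\phi_F^t(z))\,dt .$$
Concatenation and time reversal of Hamiltonians correspond exactly to products and inverses of both $\hat\phi_F$ and $U_F$.

We use three standard facts, for $a,a'\in C_c^\infty(\R^{2n})$.
\begin{itemize}
\item[(S1)] $\Op(a)\Op(a')=\Op(aa')+\bigo(\hbar)$ and $\Op(a)^*=\Op(\bar a)$. Moreover $\|\Op(a)\|_\infty\to\max|a|$ and $\|\Op(a)\|_2^2=\bigo(\hbar^{-n})$.
\item[(S2)] $U_F^*\Op(a)U_F=\Op(a\circ\phi_F)+\bigo(\hbar)$.
\item[(S3)] Suppose that $\phi_F=\Id$ on a connected neighborhood of $\supp a$, so that $\hat\phi_F$ acts there by a constant $\zeta=\pm e^{iA_F/\hbar}$. Then $U_F\Op(a)=\zeta\Op(a)+\bigo(\hbar)$.
\end{itemize}
For (S1) and the Egorov theorem (S2) see \cite{Zw}. Fact (S3) is the formula for the principal symbol of the propagator. Namely, $U_F\Op(a)$ is a Fourier integral operator whose symbol has an expansion in integer powers of $\hbar$ \cite{GS,Zw}. Its canonical relation lies in the diagonal, so $e^{-iA_F/\hbar}U_F\Op(a)$ is a pseudodifferential operator with such an expansion. The propagation formula for coherent states \cite[Chapter 4]{CR} identifies the leading term as $g_F\,a=\pm a$.

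Let $\psi$ be a symplectomorphism between open subsets of $\R^{2n}$, let $\hat\psi$ be an admissible lift, and let $a$ have compact support in the domain of $\psi$. On any sufficiently small ball, $\psi$ agrees with some $\phi_F$, and then $\hat\psi=\zeta\hat\phi_F$ there. If $a$ is supported in this ball, put
$$I(\hat\psi,a)=\zeta(z_0)\,U_F\Op(a),$$
where $z_0$ is the center. In general, define $I(\hat\psi,a)$ by a finite partition of unity. By \eqref{eq-zeta} and (S3), the result is independent of all choices modulo $\bigo(\eps)$. By (S1) and (S2), we have modulo $\bigo(\eps)$
\begin{equation}\label{eq-I}
\begin{gathered}
I(\hat\psi,a)I(\hat\psi',a')\equiv I\bigl(\hat\psi\hat\psi',(a\circ\psi')a'\bigr),\\
I(\hat\psi,a)^*\equiv I(\hat\psi^{-1},\bar a\circ\psi^{-1}),\qquad I(\Id,a)\equiv\Op(a).
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{prop-quant}}

Fix finitely many Darboux charts $\kappa_i$ onto balls, with admissible lifts $\hat\kappa_i$, and real functions $\chi_i$ supported in their domains with $\sum\chi_i^2=1$. For an admissible lift $\hat\phi$ of $\phi\in\Ham(M,\om)$ and $f\in C^\infty(M)$, define a matrix of operators on $\bigoplus_iL^2(\R^n)$ by
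$$V(\hat\phi,f)_{ij}=I\Bigl(\hat\kappa_i\hat\phi\hat\kappa_j^{-1},\ \bigl((\chi_i\circ\phi)f\chi_j\bigr)\circ\kappa_j^{-1}\Bigr).$$
From \eqref{eq-I} and $\sum\chi_i^2=1$ we get, modulo $\bigo(\eps)$,
\begin{equation}\label{eq-V}
V(\hat\phi,f)V(\hat\psi,g)\equiv V(\hat\phi\hat\psi,(f\circ\psi)g),\qquad
V(\hat\phi,1)^*\equiv V(\hat\phi^{-1},1).
\end{equation}
In particular $V(\Id,1)$ is self-adjoint and idempotent modulo $\bigo(\eps)$. Let $\Pi$ be the spectral projection of its real part for $[1/2,\infty)$, and let $\Hilb$ be the range of $\Pi$. Then $\Pi\equiv V(\Id,1)$, and by (S1)
$$\dim\Hilb\le4\|V(\Id,1)\|_2^2=\bigo(\hbar^{-n}).$$

By \eqref{eq-V}, $V(\hat\phi,f)\equiv\Pi V(\hat\phi,f)\Pi$, and the compression of $V(\hat\phi,1)$ to $\Hilb$ is within $\bigo(\eps)$ of a unitary. Choose one admissible lift for each $\phi$, and let $\nu(\phi)$ be the class of this unitary. Since $M$ is connected, \eqref{eq-zeta} shows that $\hat\phi\hat\psi$ and $\widehat{\phi\psi}$ differ by a function which is constant up to $\bigo(\eps)$. Together with \eqref{eq-V}, this proves the first assertion.

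If $\phi\ne\Id$, choose $f$ with $g=f\circ\phi-f\ne0$. Then
$$V(\hat\phi,1)^*V(\Id,f)V(\hat\phi,1)-V(\Id,f)\equiv V(\Id,g).$$
The diagonal entries of the right hand side are $\Op((\chi_i^2g)\circ\kappa_i^{-1})+\bigo(\eps)$, so its norm stays away from zero. As $V(\Id,f)$ is uniformly bounded, $\nu(\phi)$ stays away from the scalars. \qed

\subsection{Proof of Theorem \ref{thm-pos}}

Modulo torsion, write $H_2(M,\Z)=\ker[\om]\oplus\Z^r$. Let $w\in\R^r$ be the restriction of $[\om]/\pi$ to the second summand. We may assume $w_1>0$. Let $v\in\Z^r$ be congruent mod $2$ to the restriction of $c_1$. By (C), there is a class $\beta\in c_1+2H^2(M,\Z)$ which vanishes on $\ker[\om]$ and restricts to $v$. With $\hbar=w_1/v_1$, we need such vectors $v$ with $v_1\to\infty$ and $|v-w/\hbar|$ small.

If $r=1$, this difference is zero. If $r=2$, let $a_j/q_j$ be the convergents of $w_2/w_1$. The vectors $(q_j,a_j)$ and $(q_{j+1},a_{j+1})$ form a basis of $\Z^2$, so one of their combinations $v$ with coefficients in $\{1,2\}$ has the required parity. It satisfies $q_{j+1}\le v_1\le4q_{j+1}$ and $|v-w/\hbar|\le4/q_{j+1}$. In both cases we can take $\eps=\hbar$.

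In case (ii), apply Dirichlet's theorem on simultaneous approximation to the numbers $w_i/w_1$ and double the resulting vectors. This gives $\eps=\hbar^{1/(r-1)}$.

By Proposition \ref{prop-quant} and \eqref{eq-sch}, the error in the $p$-norm is $\bigo(\hbar^{-n/p}\eps)$. It tends to zero in the stated ranges, while $\delta_p\ge\delta_\infty$ gives the separation. \qed

\section{Hamiltonian identities of polynomial cost}\label{sec-rel}

In this section we construct the diffeomorphisms needed for Theorem \ref{thm-neg}. We write $[g,h]=ghg^{-1}h^{-1}$ and $\T=\R/\Z$.

Consider a family of identities $w_\iota=w'_\iota$ between words in finitely many elements of $\Ham(M,\om)$. We say that it has \emph{cost} $\bigo(A_\iota)$ if the following holds. There are a finite set $\Sigma\subset\Ham(M,\om)$ containing these elements, and a finite set $\mathcal R$ of words in $\Sigma$ which are trivial in $\Ham(M,\om)$, such that in the free group on $\Sigma$ each $w_\iota^{-1}w_\iota'$ is a product of $\bigo(A_\iota)$ conjugates of elements of $\mathcal R^{\pm1}$. Implied constants may depend on the dimension of $M$, but all exponents will be absolute.

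\subsection{A dyadic rotation}

The \emph{height} of a vector or matrix over $\Z[1/2]$ is the least $k\ge0$ such that multiplication by $2^k$ makes it integral. We measure word length in $O(l,\Z[1/2])$ with respect to the finite set of matrices of height at most $1$.

\begin{lemma}\label{lem-red}
Every vector in $\Z[1/2]^l$ of height $k$ and squared length $1$ (respectively $3$) is taken to $e_1$ (respectively $e_1+e_2+e_3$) by a word of length at most $k+1$. Every element of $O(l,\Z[1/2])$ of height $k$ has word length $\bigo(k+1)$.
\end{lemma}

\begin{proof}
Let $\xi$ be such a vector, with $k\ge1$. The squared length of $2^k\xi$ is divisible by $4$, hence so is the number of its odd entries. Change signs to make these entries congruent to $1$ mod $4$. Group them in fours, and apply one half of the $4\times4$ Sylvester--Hadamard matrix to each group. All entries become even, so the height drops. At height $0$ a signed permutation finishes the job. The second statement follows by induction on $l$, after reducing the first column.
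\end{proof}

Put $\Gamma=O(13,\Z[1/2])$. This is a cocompact lattice in $O(13,\Q_2)$, and it acts properly and cocompactly on a Euclidean building \cite{BS}. Hence it is finitely presented and satisfies a quadratic isoperimetric inequality \cite[III.$\Gamma$.1]{BH}. By Lemma \ref{lem-red}, the stabilizer $\Gamma_\xi$ of any unit vector $\xi\in\Z[1/2]^{13}$ is conjugate in $\Gamma$ to $O(12,\Z[1/2])$. So it is finitely generated, and its elements of height $k$ have word length $\bigo(k+1)$.

Consider the unit vectors
\begin{align*}
f&=\tfrac14(e_1+3e_6+2e_7+e_8+e_9),\\
o&=\tfrac18(7e_1+2e_2+3e_3+e_4+e_5),\\
o'&=\tfrac12(e_2+e_3+e_4+e_5),
\end{align*}
and fix $g_0\in\Gamma$ with $g_0o=o'$. Let $c\in\Gamma$ be the product of the reflections in $e_1^\perp$ and $f^\perp$. Denote by $c_t$ the rotation of the plane spanned by $e_1,f$ through the angle $2\pi t$, oriented so that
$$c=c_\theta,\qquad\theta=\tfrac1\pi\arccos\tfrac14 .$$
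Since $2\cos2\pi\theta=-7/4$ is not an algebraic integer, the algebraic number $e^{2\pi i\theta}$ is not a root of unity. A non-zero integer linear form in fixed logarithms of algebraic numbers is bounded below by a negative power of the size of its coefficients \cite{BW}. Applying this to $2\pi i\theta$ and $\pi i$, we obtain absolute constants $\gamma>0$ and $\mu\in\{1,2,\dots\}$ with
\begin{equation}\label{eq-baker}
\dist(q\theta,\Z)\ge\gamma|q|^{-\mu}\qquad\text{for all integers }q\ne0 .
\end{equation}
Put $\mathcal B=\{b\ge1:\ |\cos2\pi b\theta|\le1/2\}$.

\begin{lemma}\label{lem-four}
For $b\in\mathcal B$ we can write $c^b=\ell_2\ell_1g_0\ell_0$, where $\ell_2\in\Gamma_{e_1}$, $\ell_1\in\Gamma_{e_2}$ and $\ell_0\in\Gamma_o$ have word length $\bigo(b)$ in these groups.
\end{lemma}

\begin{proof}
The vector $\xi=c^bo$ has height $\bigo(b)$. Its first two coordinates are $\xi_1=\frac78\cos2\pi b\theta$ and $\xi_2=\frac14$, and its last four vanish. The vector
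$$\tfrac12(\xi-\xi_1e_1)+2\xi_1^2e_2$$
is orthogonal to $e_1$, has scalar product $\frac12$ with $\xi$, and has length at most $\frac12+2\xi_1^2\le1$. By Lagrange's four-square theorem, we can fill in its last four coordinates to get a unit vector $\xi'\in\Z[1/2]^{13}$ of height $\bigo(b)$. We still have $\langle\xi',e_1\rangle=0$ and $\langle\xi',\xi\rangle=\frac12$.

Lemma \ref{lem-red} gives $\ell_2\in\Gamma_{e_1}$ with $\ell_2e_2=\xi'$. The vector $2\ell_2^{-1}\xi-e_2$ is orthogonal to $e_2$ and has squared length $3$. So the same lemma gives $\ell_1\in\Gamma_{e_2}$ with $\ell_1o'=\ell_2^{-1}\xi$. Then $\ell_0=(\ell_2\ell_1g_0)^{-1}c^b$ fixes $o$. All three elements have height $\bigo(b)$.
\end{proof}

\subsection{The manifold and its gauge transformations}

Fix $m\ge1$. Let $M=\T^{4m}\times\C P^{25}$. On $\C P^{25}$ take the Fubini--Study form with lines of area $1$. On the torus, with coordinates $u,v,\alpha,\beta\in\T^m$, take
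$$\sum_{j=1}^m\bigl(du_j\wedge dv_j+(d\alpha_j-\theta\,du_j)\wedge d\beta_j\bigr).$$
Then $M$ is K\"ahler, its group of periods is $\Z+\theta\Z$, and $c_1$ is $26$ times the hyperplane class.

Let $W\subset\T^{4m}$ be the region $|u|^2+|v|^2<1/16$. There $u$ and $v$ are real coordinates, and we put
$$t_j=\alpha_j-\theta u_j\in\T,\qquad\varrho=100(|u|^2+|v|^2).$$
On $W$ the form is $\sum(du_j\wedge dv_j+dt_j\wedge d\beta_j)$. By convention, a set such as $\{\varrho\ge3\}$ includes the complement of $W$.

Choose $G\in C^\infty(\T)$ with $G'=1$ on $[-1/4,1/4]$. Let $\tau_j\in\Ham(M,\om)$ be the time-one map of $G(v_j)$. Its vector field is $-G'(v_j)(\partial_{u_j}+\theta\partial_{\alpha_j})$. Hence $\tau_j$ preserves $W$, and acts there by $t_j\mapsto t_j-\theta$, fixing the other coordinates. This is where the irrational period is used.

Let $\mathcal G$ be the group of smooth maps $g(t,\varrho)\in U(26)$ which are constant on $\{\varrho\ge5\}$ and are joined to the identity by a smooth path of such maps. The functions $t_1,\dots,t_m,\varrho$ Poisson commute. Their vector fields $X_0=\sgrad\varrho$ and $X_j=\sgrad t_j=\partial_{\beta_j}$ are complete on $W$. Let $\partial_0=\partial_\varrho$ and $\partial_j=\partial_{t_j}$, and let $J$ be the equivariant moment map of the $U(26)$-action on $\C P^{25}$. We let $g\in\mathcal G$ act on $M$ by
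\begin{equation}\label{eq-gauge}
(q,z)\mapsto\Bigl(\exp\Bigl(\sum_{j=0}^m\langle J(z),g^{-1}\partial_jg\rangle X_j\Bigr)q,\ gz\Bigr),
\end{equation}
where $g$ and its derivatives are evaluated at $(t(q),\varrho(q))$. Outside $W$ it acts on $z$ by its constant value.

By the Leibniz rule and equivariance of $J$, this is a group action. It is Hamiltonian. Indeed, for a path $g_s$ starting at the identity, the formula
$$\partial_s(g_s^{-1}\partial_jg_s)=g_s^{-1}\,\partial_j(\dot g_sg_s^{-1})\,g_s$$
shows that \eqref{eq-gauge} is the flow of $\langle J(z),\dot g_sg_s^{-1}\rangle$. The action preserves $t$ and $\varrho$. Over an open set where $g$ does not depend on $\varrho$, it also preserves $u$ and $v$. Finally, $\tau_jg\tau_j^{-1}$ is the gauge transformation $g(t+\theta e_j,\varrho)$.

Write $\C^{26}=\C^{13}\oplus\C^{13}$, and define $\mathcal G_0$ like $\mathcal G$, with values in $U(13)$. We identify $g\in\mathcal G_0$ with $g\oplus\Id\in\mathcal G$, and write $g'=\Id\oplus g$. In particular $\Gamma\subset\mathcal G_0$ acts on $M$. Let
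$$R_s=\begin{pmatrix}\cos s&-\sin s\\ \sin s&\cos s\end{pmatrix}\in U(26),$$
and let $K$ be the corresponding component of $J$. Then $K$ is invariant under $gg'$, and $R_{\pi/2}\,g\,R_{\pi/2}^{-1}=g'$, for all $g\in\mathcal G_0$.

The next lemma derives infinitely many commutation relations, all of which hold by disjointness of supports, from finitely many.

\begin{lemma}\label{lem-swap}
Let $L\subset\mathcal G_0$ be finite, and let $\chi\in C^\infty(M)$ be invariant under $L$, $L'$ and all $R_s$. Suppose that $x,e\in\Ham(M,\om)$ commute with $L'$, that $\chi=0$ near $\supp x$, and that $\chi=\pi/2$ near $\supp e$. Then the identities
$$[e,wxw^{-1}]=1,\qquad w\text{ a word in }L,$$
have cost $\bigo((1+|w|)^2)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the time-one map of $\chi K$. It commutes with $\ell\ell'$ for every $\ell\in L$. It is the identity near $\supp x$, so it commutes with $x$. The interior $O$ of $\{\chi=\pi/2\}$ is invariant under $L$ and $R_s$, and $\phi=R_{\pi/2}$ on $O$. Hence $\phi\ell\phi^{-1}$ preserves $O$ and equals $\ell'$ there. It follows that $\phi\ell\phi^{-1}$ commutes with $e$. So the following words, for $\ell,\tilde\ell\in L$, are trivial:
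$$[\ell',\tilde\ell],\quad[\ell',x],\quad[\phi,\ell\ell'],\quad[\phi,x],\quad[e,x],\quad[e,\phi\ell\phi^{-1}].$$

Let $w'$, $w^\Delta$ and $w^\phi$ be obtained from $w$ by replacing each letter $\ell$ with $\ell'$, $\ell\ell'$ and $\phi\ell\phi^{-1}$ respectively. The first relation gives $w^\Delta=ww'$ at quadratic cost. The second then gives $wxw^{-1}=w^\Delta x(w^\Delta)^{-1}$. By the third and fourth, this element commutes with $\phi$. Therefore, still at quadratic cost,
$$wxw^{-1}=\phi wxw^{-1}\phi^{-1}=w^\phi x(w^\phi)^{-1}.$$
By the last two relations, the right hand side commutes with $e$ at linear cost.
\end{proof}

\subsection{The two families of identities}

For a unit vector $\xi\in\R^{13}$ and a point $[z_1,z_2]\in\C P^{25}$ with $|z_1|^2+|z_2|^2=1$, put $h_\xi=|\langle z_1,\xi\rangle|^2$ and $h_\xi'=|\langle z_2,\xi\rangle|^2$. Let $h=h_{e_2}+h'_{e_2}$. Note that $h_{e_1}([o,0])=49/64>0.76$ and $h([o',0])=1/4$.

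Choose a smooth function $\psi$ supported in $(0.76,1)$ and equal to $1$ near $49/64$. Choose a smooth function $\varphi$ equal to $1$ near $1$, with support so small that $h>0.245$ on $\supp\varphi(h_{o'})$. Choose functions $G_1,G_2,G_3$ of $(u,v)$, supported in $\{\varrho<1\}$, whose time-one maps satisfy $[[g_1,g_2],g_3]\ne\Id$. For this, take non-commuting $g_1,g_2$, and then a non-trivial $g_3$ whose support is displaced by $[g_1,g_2]$.

Let $x_1,x_2,y$ be the time-one maps of
$$\varphi(h_o)G_1,\qquad\varphi(h_o)G_2,\qquad\psi(h_{e_1})G_3 .$$
They restrict to $g_1,g_2,g_3$ on $\T^{4m}\times\{[o,0]\}$. Hence
$$z:=[[x_1,x_2],y]\ne\Id .$$

The loop $c_t$ is contractible in $SU(13)$. So there are $s_1,\dots,s_m\in\mathcal G_0$ with
$$s_j=c_{t_j}\ \text{ for }\varrho\le4,\qquad s_j=\Id\ \text{ for }\varrho\ge5 .$$
(Shifting $\varrho$ joins them to the identity.) For $a\in\Z^m$ write $s^a=s_1^{a_1}\cdots s_m^{a_m}$.

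\begin{prop}\label{prop-rel}
Let $x$ be $x_1$ or $x_2$.
\begin{itemize}
\item[(i)] The identities $[y,c^bxc^{-b}]=1$, $b\in\mathcal B$, have cost $\bigo(b^2)$.
\item[(ii)] The identities
$$(\tau_is^ac^b)\,x\,(\tau_is^ac^b)^{-1}=(s^ac^{b+a_i})\,x\,(s^ac^{b+a_i})^{-1},$$
where $1\le i\le m$, $a\in\Z^m$ and $b\in\Z$, have cost $\bigo((1+|a|+|b|)^4)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $h$ is invariant under $\Gamma_{e_2}$, $\Gamma'_{e_2}$ and $R_s$. We have $h\le1-h_{e_1}\le0.24$ on $\supp y$, and $h>0.245$ on $\supp(g_0xg_0^{-1})$. Both $y$ and $g_0xg_0^{-1}$ commute with $\Gamma'$. Apply Lemma \ref{lem-swap}, with $L$ a generating set of $\Gamma_{e_2}$ and $\chi$ a function of $h$. In the notation of Lemma \ref{lem-four}, we get
$$[y,\ \ell_1g_0xg_0^{-1}\ell_1^{-1}]=1$$
at cost $\bigo(b^2)$. The generators of $\Gamma_o$ commute with $x$, and those of $\Gamma_{e_1}$ commute with $y$. So we may replace $\ell_1g_0$ by $\ell_2\ell_1g_0\ell_0$ at linear cost. This word equals $c^b$ at cost $\bigo(b^2)$, by the isoperimetric inequality in $\Gamma$.

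(ii) Put $s_{ij}=\tau_is_j\tau_i^{-1}\in\mathcal G_0$, and let $L$ consist of $c$, the $s_j$ and the $s_{ij}$. On $\{\varrho\le4\}$ these maps commute and $s_{ij}=s_jc^{\delta_{ij}}$. Let $\mathcal E$ be the finite set of words consisting of the commutators of pairs of elements of $L$ and the words $s_{ij}^{-1}s_jc^{\delta_{ij}}$. Each $e\in\mathcal E$ is supported in $\{\varrho\ge4\}$ and commutes with $L'$. The Hamiltonian of $x$ is supported in $\{\varrho<1\}$ and is invariant under $L'$. Take for $\chi$ a function of $\varrho$ which equals $0$ on $\{\varrho\le2\}$ and $\pi/2$ on $\{\varrho\ge3\}$. By Lemma \ref{lem-swap}, for words $w_1,w_2$ in $L$ and $e\in\mathcal E^{\pm1}$, the identity
\begin{equation}\label{eq-move}
(w_1ew_2)\,x\,(w_1ew_2)^{-1}=(w_1w_2)\,x\,(w_1w_2)^{-1}
\end{equation}
has cost $\bigo((1+|w_2|)^2)$.

Let $l=1+|a|+|b|$. Since $\tau_i$ commutes with $c$ and $x$, the left hand side of (ii) equals $wxw^{-1}$ at cost $\bigo(l)$, where $w=s_{i1}^{a_1}\cdots s_{im}^{a_m}c^b$. Replace each $s_{ij}$ by $s_jc^{\delta_{ij}}$ and move the letters $c^{\pm1}$ to the right. This transforms $w$ into $s^ac^{b+a_i}$ in $\bigo(l^2)$ steps of the form \eqref{eq-move}, through words of length $\bigo(l)$. The total cost is $\bigo(l^4)$.
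\end{proof}

\section{Spectra of matrix models}\label{sec-neg}

In this section we prove Theorem \ref{thm-neg}. Let $\Sigma$ and $\mathcal R$ be finite sets which realize the costs in Proposition \ref{prop-rel}. Add $z$ to $\Sigma$, and its defining relation to $\mathcal R$.

The group $\Ham(M,\om)$ is simple and non-abelian \cite{Ba}. So each $g\in\Sigma$ can be written as a product of commutators $[g_1,g_2]$, where every $g_1$ and $g_2$ is a product of conjugates of $z^{\pm1}$. Fix such expressions. Let $\Lambda$ be the group generated by $\Sigma$ and the finitely many conjugating elements.

\begin{prop}\label{prop-kill}
Let $p\ge2$ and $m>(4p+1)(12\mu+77)$. Then $\delta_p(\rho_k(z),\Id)\to0$ for every asymptotic projective representation $\rho_k$ of $\Lambda$ in the $p$-norm.
\end{prop}

We argue by contradiction. Pass to a subsequence along which $\sigma=\delta_p(\rho_k(z),\Id)$ stays away from zero. Below, $k$ is large and is omitted from the notation, and $C$ denotes constants independent of $k$.

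\subsection{Reduction of the dimension}

Choose a unitary representative of $\rho(z)$ at distance $\sigma$ from $\Id$, and arbitrary representatives for the images of the conjugating elements. Substituting them into the expression for $g\in\Sigma$ gives a unitary $U_g$. For unitaries $U,U'$, H\"older's inequality yields
$$\|[U,U']-\Id\|_{p/2}\le2\|U-\Id\|_p\|U'-\Id\|_p .$$
Therefore
\begin{equation}\label{eq-holder}
\|U_g-\Id\|_p\le C\sigma,\qquad\|U_g-\Id\|_{p/2}\le C\sigma^2 .
\end{equation}
There is a sequence $\eps\in(0,1]$ tending to zero such that $\delta_p(U_g,\rho(g))\le\eps$ for $g\in\Sigma$, and such that every word of $\mathcal R$, evaluated on the $U_g$, is within $\eps$ of a unitary scalar in the $p$-norm. Put $\eta=\eps/\sigma$. Then $\eta\to0$ and $\sigma\le1/\eta$.

Replace by $1$ all eigenvalues of $U_g$ which lie within $\eta^2$ of $1$. By \eqref{eq-holder}, this changes $U_g$ by at most $(\eta^p\cdot C\sigma^p)^{1/p}\le C\eps$ in the $p$-norm. The number of remaining eigenvalues is at most $C\sigma^p\eta^{-p}$. We keep the notation $U_g$ for the modified operators. They preserve the sum of the ranges of all $U_g-\Id$, and act trivially on its orthogonal complement. We restrict them to this sum, whose dimension is
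\begin{equation}\label{eq-dim}
d\le C\eta^{-2p}.
\end{equation}
The words of $\mathcal R$ are still within $C\eps$ of scalars.

Introduce the matrix $A=[U_{x_1},U_{x_2}]-\Id$, and the following operators on $d\times d$ matrices:
\begin{gather*}
T=\Ad U_c,\qquad D_i=\Ad U_{\tau_i},\qquad\Phi=\Ad U_y-\Id,\\
S^a=\Ad(U_{s_1}^{a_1}\cdots U_{s_m}^{a_m}).
\end{gather*}
The norm $\|\Phi A\|_p=\|[[U_{x_1},U_{x_2}],U_y]-\Id\|_p$ is not changed by the restriction. Hence
\begin{equation}\label{eq-signal}
\|A\|_p\le C\sigma,\qquad\|\Phi A\|_p\ge\sigma-C\eps\ge\sigma/2 .
\end{equation}

An identity of cost $l$ holds for the $U_g$ up to a scalar factor and an error $Cl\eps$. Each identity of Proposition \ref{prop-rel} equates two conjugates of $x_1$, and also the same two conjugates of $x_2$. The scalar factors cancel when we pass to the commutator of $x_1$ and $x_2$. Thus
\begin{align}
\|\Phi T^bA\|_p&\le Cb^2\eps&&(b\in\mathcal B),\label{eq-F1}\\
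\|D_iS^aT^bA-S^aT^{b+a_i}A\|_p&\le C(1+|a|+|b|)^4\eps&&(a\in\Z^m,\ b\in\Z).\label{eq-F2}
\end{align}

\subsection{Decomposition into arcs}

Let $Q$ be the least integer with $Q^m\ge d^2/\eta$. Then $Q\to\infty$, and by \eqref{eq-dim}
\begin{equation}\label{eq-Q}
Q\le C\eta^{-(4p+1)/m}.
\end{equation}
Put
$$N=Q^{2\mu+5},\qquad\Delta=Q^{-2\mu-10},\qquad\kappa=\Delta/Q^2 .$$

Write $\e(\xi)=e^{2\pi i\xi}$. For $f\in C^\infty(\T)$ put $f(T)=\sum_b\hat f(b)T^b$. This is the functional calculus of $T$, which is unitary for the Hilbert--Schmidt product. Since $T$ is an isometry of every Schatten norm, $f(T)$ has norm at most $\sum|\hat f(b)|$ for each of them.

Call $f$ a \emph{bump of width $s$ at $\xi$} if it is supported within $s$ of $\xi$ and $|f^{(j)}|\le Cs^{-j}$ for $0\le j\le6$. Then $|\hat f(b)|\le Cs(1+s|b|)^{-6}$, so
\begin{equation}\label{eq-bump}
\sum_b(1+|b|)^j|\hat f(b)|\le Cs^{-j}\qquad(0\le j\le4).
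\end{equation}
Moreover, $B=f(T)A$ satisfies the Bernstein inequality
\begin{equation}\label{eq-bern}
\|T^bB-\e(b\xi)B\|_p\le Cs|b|\,\|B\|_p .
\end{equation}
Indeed, let $\tilde f$ be a bump of width $2s$ at $\xi$, equal to $1$ on $\supp f$. Then $TB-\e(\xi)B=g(T)B$, where $g=(\e(\cdot)-\e(\xi))\tilde f$, and $g/s$ is a bump of width $2s$. This gives \eqref{eq-bern} for $b=1$, and the general case follows by telescoping.

Let $\mathcal F\subset\T$ be the set of fractions with denominator at most $Q$. It has at most $Q^2$ elements, and they are $Q^{-2}$-separated. For $\xi\in\mathcal F$ choose a bump $f_\xi$ of width $2\Delta$ at $\xi$, equal to $1$ within $\Delta$ of $\xi$. Write
$$A=\sum_{\xi\in\mathcal F}A_\xi+A_*,\qquad A_\xi=f_\xi(T)A .$$

\subsection{Minor arcs}

\begin{lemma}\label{lem-minor}
We have $\|A_*\|_p\le CQ^{12\mu+75}\eps$.
\end{lemma}

\begin{proof}
By a partition of unity, $1-\sum f_\xi$ is a sum of $\bigo(1/\kappa)$ bumps of width $\kappa$, each at a point whose distance from $\mathcal F$ is at least $\Delta$. Let $f$ be one of them, at the point $\xi$, and let $B=f(T)A$. Since $Q^5\Delta^{-1}\kappa^{-5}=Q^{12\mu+75}$, it suffices to show that
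$$\|B\|_p\le Q^5\Delta^{-1}\kappa^{-4}\eps .$$

Suppose that this fails. Let $a\in\{1,\dots,Q\}^m$ and $B_a=S^aB$. Summing \eqref{eq-F2} against $\hat f(b)$ and using \eqref{eq-bump}, we get
$$\|D_iB_a-S^aT^{a_i}B\|_p\le CQ^4\kappa^{-4}\eps\le C\Delta Q^{-1}\|B\|_p .$$
By \eqref{eq-bern} and $\kappa Q=\Delta/Q$, it follows that
\begin{equation}\label{eq-eigen}
\|D_iB_a-\e(a_i\xi)B_a\|_p\le C\Delta Q^{-1}\|B_a\|_p\qquad(1\le i\le m).
\end{equation}

Let $g$ be a bump of width $\Delta/3$ at $0$, with $0\le g\le1$ and $g(0)=1$. Put
$$E_{i,j}=g\bigl(\e(-j\xi)D_i\bigr),\qquad E_a=E_{1,a_1}\cdots E_{m,a_m}.$$
These operators have norm at most $C$ for every Schatten norm. By \eqref{eq-eigen} and \eqref{eq-bump} with $j=1$, each $E_{i,a_i}$ moves $B_a$ by at most $CQ^{-1}\|B_a\|_p$. Hence so does $E_a$, and $\|E_a\|_{p\to p}\ge1/2$. Interpolation between Schatten classes \cite{PX} gives
$$\|E_a\|_{p\to p}\le\|E_a\|_{2\to2}^{2/p}\,\|E_a\|_{\infty\to\infty}^{1-2/p},$$
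so $\|E_a\|_{2\to2}\ge1/C$.

Since $\dist(\xi,\mathcal F)\ge\Delta$, the points $j\xi$ with $1\le j\le Q$ are $\Delta$-separated. Therefore, on the Hilbert space of $d\times d$ matrices, the self-adjoint operators $E_{i,j}$ satisfy $\sum_{j=1}^QE_{i,j}^2\le\Id$. Summing over $a_1$, then over $a_2$, and so on, we obtain $\sum_aE_a^*E_a\le\Id$. This step does not require the $D_i$ to commute. Taking traces gives
$$Q^m\le Cd^2\le C\eta Q^m,$$
which is false for large $k$.
\end{proof}

\subsection{Major arcs and proof of Proposition \ref{prop-kill}}

Put $Z_\xi=\Phi A_\xi$. Let $b\in\mathcal B$ with $b\le N$. We combine \eqref{eq-F1}, Lemma \ref{lem-minor}, and \eqref{eq-bern} applied to $A_\xi$, whose norm is at most $C\sigma$. This gives
\begin{equation}\label{eq-sum}
\Bigl\|\sum_{\xi'\in\mathcal F}\e(b\xi')Z_{\xi'}\Bigr\|_p
\le C\bigl(N^2\eps+Q^{12\mu+75}\eps+Q^2N\Delta\sigma\bigr)\le C\Omega,
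\end{equation}
where $\Omega=Q^{12\mu+75}\eps+Q^{-3}\sigma$.

Fix a smooth function $\chi$ on $\T$ with mean $1$, supported where $|\cos2\pi\xi|\le1/2$. For $\xi,\xi'\in\mathcal F$ put
$$M_{\xi\xi'}=\frac1N\sum_{b=1}^N\chi(b\theta)\e(b(\xi'-\xi))
=\sum_{j\in\Z}\hat\chi(j)\,\frac1N\sum_{b=1}^N\e\bigl(b(j\theta+\xi'-\xi)\bigr).$$
Only $b\in\mathcal B$ contribute to the first sum. So averaging \eqref{eq-sum} yields
\begin{equation}\label{eq-system}
\Bigl\|\sum_{\xi'}M_{\xi\xi'}Z_{\xi'}\Bigr\|_p\le C\Omega\qquad(\xi\in\mathcal F).
\end{equation}

The fraction $\xi'-\xi$ has a denominator $q\le Q^2$. For $j\ne0$, estimate \eqref{eq-baker} gives
$$\dist(j\theta+\xi'-\xi,\Z)\ge q^{-1}\dist(jq\theta,\Z)\ge\gamma|j|^{-\mu}Q^{-2\mu-2}.$$
For $j=0$ and $\xi\ne\xi'$ this distance is at least $Q^{-2}$. Summing the geometric progressions and using the rapid decay of $\hat\chi$, we find
$$|M_{\xi\xi'}-\delta_{\xi\xi'}|\le CQ^{2\mu+2}/N=CQ^{-3}.$$
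As $|\mathcal F|\le Q^2$, applying \eqref{eq-system} to a $\xi$ which maximizes $\|Z_\xi\|_p$ shows that $\|Z_\xi\|_p\le C\Omega$ for all $\xi\in\mathcal F$. By \eqref{eq-signal},
$$\sigma/2\le\|\Phi A\|_p\le\sum_\xi\|Z_\xi\|_p+2\|A_*\|_p\le CQ^{12\mu+77}\eps+C\sigma/Q .$$
Absorb the last term, divide by $\sigma$ and use \eqref{eq-Q}. We obtain
$$1\le C\eta^{\,1-(4p+1)(12\mu+77)/m}.$$
The exponent is positive and $\eta\to0$. This contradiction proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm-neg}}

Let $C_0=40(12\mu+77)$. For $n\ge C_0$ put $m=\lfloor(n-25)/2\rfloor$, so that $m\ge n/4$. The manifold $M$ of Section \ref{sec-rel} has dimension $2n$ or $2n-2$. In the second case multiply it by a $2$-torus of area $1$, on which $\Lambda$ acts trivially. The result is K\"ahler, with $r=2$ and even $c_1$.

Let $1\le p\le n/C_0$. Then $m\ge10p(12\mu+77)>(8p+1)(12\mu+77)$. Let $\rho_k$ be an asymptotic projective representation of $\Lambda$ in the $p$-norm.

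If $p\ge2$, Proposition \ref{prop-kill} gives $\delta_p(\rho_k(z),\Id)\to0$. If $p<2$, then $\rho_k$ is also an asymptotic projective representation in the $2p$-norm, and the proposition gives $\delta_{2p}(\rho_k(z),\Id)\to0$. Estimate \eqref{eq-holder} with exponent $2p$, applied to the unmodified operator $U_z$, shows that $\|U_z-\Id\|_p\to0$. Since $\delta_p(U_z,\rho_k(z))\to0$, we again get $\delta_p(\rho_k(z),\Id)\to0$.

As $z\ne\Id$, the group $\Lambda$ is not $p$-norm projectively approximated. \qed

\end{document}
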